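\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand\aes{a_{\emptyset}}
\def\np{{\sf NP}}
\def\aGASP{{\sf a\text{-}GASP}}

\begin{document}

\title{Greedy Group Activity Selection: A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider agents who are to be divided among $k$ copies of an activity, where each agent
has an upper bound on the size of the group she is willing to join.
Darmann, Elkind, Kurz, Lang, Schauer, and Woeginger showed that a greedy algorithm
accommodates as many agents as possible and runs in time $O(n\log n)$.
Their proof transforms an optimal assignment into the greedy one by three kinds of
exchanges. We replace it by a one-paragraph counting argument that does not
modify any assignment, does not order the agents, and is valid for every way of breaking ties.
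\end{abstract}

\maketitle

\section{Introduction}
Suppose that the participants of a summer school are offered a guided walk, and that $k$ guides
are available. Some participants are content in a crowd, while others would sooner stay at the
hotel than walk in a group of more than five. The organizers know the largest group that
each person will put up with, and they want to take as many people as possible on the walk.
The obvious plan is to give the first guide the largest group that can be formed,
to give the second guide the largest group that can be formed from those who are left, and so on.

This scenario is a special case of the {\em Group Activity Selection Problem} of
Darmann et al.~\cite{DEK12,DEK18}, a generalization of anonymous hedonic games~\cite{BKS01}.
They show that the problem is $\np$-hard under various restrictions, but that in our scenario
the obvious plan is optimal \cite[Theorem~4.8]{DEK12}. Their paper contains several theorems and
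does not single one out. We take this one as its main theorem, since it is the principal exact
algorithm for copyable activities and has the longest proof in the paper.

That proof starts from an optimal assignment and modifies it in three stages. First, agents are
swapped until the participants are the most tolerant agents. Second, the groups are sorted by size,
and agents are swapped until each group is an interval in the order of tolerance; a potential
function shows that this stage terminates. Third, agents are moved between neighboring groups
until the greedy assignment appears. Exchanges also underlie the later work of
Constantinescu et al.~\cite{CLRSV24}, who give an $O(n^5)$ dynamic program for the related problem
in which agents approve intervals of sizes and the number of groups is not limited.
The proof in~\cite{DEK12} is the simplest earlier proof of the theorem that we know of.
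(Theorem numbers and comparisons refer to its arXiv version; we have not
checked them against the journal version~\cite{DEK18}.)

In this paper, we show that none of the three stages is needed. The reason is that
{\em if $t$ groups hold $d$ more agents than any $t-1$ groups can, then each of them has
size at least $d$}. All their members therefore tolerate size $d$, and at least $d$ of these
members are still available when the greedy algorithm forms its $t$-th group.
This is the whole induction step in our proof (Theorem~\ref{thm:main}), which
relies on no other result. The theorem and the algorithm are due to Darmann et al., and
induction on the rounds of a greedy algorithm is the textbook ``greedy stays ahead''
method~\cite[Section~4.1]{KT06}; our contribution is the counting step.
For contrast, we also include a short proof that the problem is hard when the activities
are distinct.

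\section{Formal Model}
We use the approval-based model of~\cite{DEK12}.

\begin{definition}
An instance of $\aGASP$ has {\em agents} $N=\{1,\dots,n\}$, a finite set $A^*$ of
{\em activities}, and a {\em void activity} $\aes\notin A^*$. Each agent $i$ has an
{\em approval set} $S_i\subseteq A^*\times\{1,\dots,n\}$, where $(a,s)\in S_i$ means that
$i$ agrees to take part in $a$ in a group of size $s$.
\end{definition}

Activities $a$ and $b$ are {\em equivalent} if $(a,s)\in S_i\Leftrightarrow(b,s)\in S_i$ for all
$i$ and $s$. An activity is {\em $k$-copyable} if its equivalence class has $k$ elements, and
{\em simple} if it is $1$-copyable.

\begin{definition}
An instance is {\em decreasing} if there are {\em thresholds} $u_i^a\in\{0,\dots,n\}$ such that
$(a,s)\in S_i\Leftrightarrow s\le u_i^a$ for all $i\in N$, $a\in A^*$, and $s\in\{1,\dots,n\}$.
\end{definition}

When all activities are equivalent, we write $u_i$ for $u_i^a$. As in the running time bound
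of~\cite{DEK12}, such an instance is given by the number of copies and the list $u_1,\dots,u_n$.

\section{Solution Concepts}
The basic requirement is that nobody is placed in a group she disapproves of.

\begin{definition}
An {\em assignment} is a mapping $\pi:N\to A^*\cup\{\aes\}$; its {\em size} is the number of
agents $i$ with $\pi(i)\ne\aes$. It is {\em individually rational} if
$(a,|\pi^{-1}(a)|)\in S_i$ whenever $\pi(i)=a\in A^*$. An individually rational assignment is
{\em maximum} if no other one has larger size, and {\em perfect} if its size is $n$.
\end{definition}

For a decreasing instance with a single $k$-copyable activity, call a coalition
$C\subseteq N$ {\em acceptable} if $|C|\le u_i$ for all $i\in C$; in particular, the empty
coalition is acceptable. An individually rational assignment is then the same thing as a list of
$k$ pairwise disjoint acceptable coalitions, one for each copy.

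\section{Computing Good Outcomes}
We first treat distinct activities, and then turn to the main theorem.
The two subsections are independent of each other.

\subsection{Distinct Activities: Hardness}
Theorems~4.2 and~4.3 of~\cite{DEK12} establish hardness for decreasing instances under two
separate restrictions. One reduction handles both at once. It adapts a gadget from scheduling,
with a machine for each literal and a blocking job for each variable
(see Ebenlendr, Kr\v{c}\'al, and Sgall~\cite{EKS14}); we claim no novelty for the gadget.

\begin{theorem}\label{thm:hard}
Deciding whether a decreasing instance of $\aGASP$ has a perfect assignment is $\np$-complete,
even if all activities are simple, all thresholds are at most $2$, and each agent has a
positive threshold for at most three activities.
\end{theorem}
\begin{proof}
Membership in $\np$ is clear. Satisfiability is $\np$-complete for CNF formulas with at most
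three literals per clause and at most three occurrences of each variable~\cite{Tov84}.
By deleting tautological clauses and repeatedly eliminating variables that occur with only one sign,
we may assume that no clause contains complementary literals and that each literal occurs in
one or two clauses.

The activities are the literals. For each variable $x$ there is an agent with threshold $1$
for $x$ and $\neg x$. For each clause there is an agent with threshold $2$ for the literals of
that clause. All other thresholds are $0$. The activities are simple: the agent of $x$
distinguishes $x$ and $\neg x$ from all other literals, and the agent of any clause containing $x$
distinguishes $x$ from $\neg x$.

Given a satisfying valuation, send each variable agent to her false literal and each clause agent to
one of her true literals. Variable agents are then alone and clause agents are in groups of at most
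two, so the assignment is perfect. Conversely, given a perfect assignment, declare a literal false
exactly if a variable agent occupies it. Variable agents must be alone, so each clause agent
occupies a true literal of her clause.
\end{proof}

\subsection{Copies of One Activity: The Main Theorem}
We now prove Theorem~4.8 of~\cite{DEK12}.

\begin{theorem}\label{thm:main}
For a decreasing instance of $\aGASP$ in which $A^*=\{a_1,\dots,a_k\}$ consists of a single
$k$-copyable activity, a maximum individually rational assignment can be computed in time
$O(n\log n)$.
\end{theorem}
\begin{proof}
In round $t=1,\dots,k$, choose a largest acceptable coalition $B_t$ (possibly empty) among the
agents not chosen so far, and assign it to $a_t$. The resulting assignment is individually rational.
Let $g_t=|B_1|+\dots+|B_t|$, with $g_0=0$. We prove by induction on $t$ that
\begin{center}
{\em any $t$ disjoint acceptable coalitions have at most $g_t$ members in total.}
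\end{center}
For $t=k$ this says that the assignment is maximum.

The case $t=0$ is trivial. Let $t\ge1$, and take $t$ disjoint acceptable coalitions with
$g_{t-1}+d$ members in total; we may assume that $d\ge 1$.
Each of these coalitions has size at least $d$, because the other $t-1$ have at most $g_{t-1}$
members by the induction hypothesis. Hence all $g_{t-1}+d$ members satisfy $u_i\ge d$.
Only $g_{t-1}$ agents are chosen before round $t$, so some $d$ of these members are still
available in that round, and they form an acceptable coalition. Thus $|B_t|\ge d$, that is,
$g_{t-1}+d\le g_t$.

It remains to bound the running time. We may assume that $k\le n$. Sort the agents so that
$u_1\ge\dots\ge u_n$. If the available agents are $g+1,\dots,n$, then they contain an acceptable
coalition of size $d\ge1$ if and only if $g+d\le n$ and $u_{g+d}\ge d$. Once this test fails, it
fails for all larger $d$. So we can find $B_t$ in $O(|B_t|+1)$ steps, by taking agents
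$g+1,g+2,\dots$ for as long as the test succeeds. All rounds together take time $O(n)$, and sorting
takes time $O(n\log n)$.
\end{proof}

The implementation in the last paragraph is the algorithm of Darmann et al.
The optimality argument, however, does not use the sorted order, so {\em every} choice of a
largest acceptable coalition in each round leads to a maximum assignment.
Also, the thresholds lie in $\{0,\dots,n\}$, so counting sort reduces the running time to $O(n)$.

The induction uses decreasing preferences in one place, namely to conclude that an agent who accepts
a size of at least $d$ also accepts size $d$. This cannot be avoided: if $k=2$ and each of four agents
approves exactly the sizes $2$ and $3$, then the greedy rule accommodates three agents, whereas
two pairs accommodate all four.

\section{Conclusions and Future Work}
We have shown that the optimality of the greedy algorithm for one copyable activity follows from
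deleting one coalition and counting the agents that remain. Darmann et al.~\cite{DEK12} also ask
about decreasing preferences over two copyable activities. Our argument does not settle this case,
since an agent who tolerates a given size for one activity need not tolerate it for the other.
It would be interesting to know whether a similar count is useful there.

\begin{thebibliography}{9}

\bibitem{BKS01}
S.~Banerjee, H.~Konishi, and T.~S\"onmez.
\newblock Core in a simple coalition formation game.
\newblock {\em Social Choice and Welfare}, 18:135--153, 2001.

\bibitem{CLRSV24}
A.~Constantinescu, P.~Lenzner, R.~Reiffenh\"auser, D.~Schmand, and G.~Varricchio.
\newblock Solving Woeginger's hiking problem: Wonderful partitions in anonymous hedonic games.
\newblock In {\em ICALP}, 2024. arXiv:2311.02067.

\bibitem{DEK12}
A.~Darmann, E.~Elkind, S.~Kurz, J.~Lang, J.~Schauer, and G.~Woeginger.
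\newblock Group activity selection problem.
\newblock In {\em WINE}, 2012. arXiv:1401.8151.

\bibitem{DEK18}
A.~Darmann, E.~Elkind, S.~Kurz, J.~Lang, J.~Schauer, and G.~Woeginger.
\newblock Group activity selection problem with approval preferences.
\newblock {\em International Journal of Game Theory}, 47(3):767--796, 2018.

\bibitem{EKS14}
T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall.
\newblock Graph balancing: A special case of scheduling unrelated parallel machines.
\newblock {\em Algorithmica}, 68:62--80, 2014.

\bibitem{KT06}
J.~Kleinberg and \'E.~Tardos.
\newblock {\em Algorithm Design}.
\newblock Addison-Wesley, 2006.

\bibitem{Tov84}
C.~A. Tovey.
\newblock A simplified NP-complete satisfiability problem.
\newblock {\em Discrete Applied Mathematics}, 8:85--89, 1984.

\end{thebibliography}
\end{document}
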